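\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb}

\newcommand{\Eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Dimensions of the Basin Boundaries of a Damped Newton's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Computations by Epureanu and Greenside suggested that the basin boundaries
of Newton's method stay fractal when the method is damped by Armijo's rule,
with a dimension near 1.29 for $z^3-1=0$. We prove that, for every polynomial
with at least two distinct roots, these boundaries have Hausdorff dimension
one and almost every starting point converges to a root. The capacity, or
box-counting dimension, is also one for $z^3-1$ and for every such polynomial
with simple critical points. Multiple critical points can change this: the
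capacity exceeds one for $z^m-1$ when $m$ is large, and for other polynomials
it is arbitrarily close to two.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Basin Boundaries of a Damped Newton's Method}{Basin Boundaries of a Damped Newton's Method}

\section{Introduction}

Newton's method is seldom used without a safeguard. The most familiar one is
Armijo's rule \cite{Armijo}, which halves the Newton step until the residual
has decreased enough. The rule takes only a few lines to program, but it
replaces a rational map by a discontinuous map with infinitely many branches.
The theory of Fatou and Julia then no longer tells us which starting points
lead to which roots.

Epureanu and Greenside \cite{EG} studied this question numerically. For
$z^3-1=0$ they estimated that the dimension of the basin boundaries falls from
about 1.42 without damping to about 1.29 with it. For a transcendental system
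they found a value near 1.4 in both cases. They concluded that the boundaries
remain fractal. They also asked what determines the dimension, and whether the
damped basins have the Wada property, in which every boundary point of one
basin is a boundary point of the others.

The rigorous results that we know of concern other algorithms. Damping by a
small constant factor has been compared with the continuous Newton flow
\cite{Saupe,Meier}, but it gives a rational algorithm, and no purely iterative
rational algorithm is generally convergent in degree four or more
\cite{McMullen}. Two recent results are closer to our problem. Forn{\ae}ss, Hu,
and Truong \cite{FHT} consider a backtracking method built on a modified
Hessian of $|f|^2$, and show that the points attracted to critical points
other than roots lie on countably many analytic curves. Kalantari
\cite{Kalantari} uses an explicit continuous damping factor. When the critical
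points other than roots are simple, he proves convergence almost everywhere
and shows that the basin boundaries have Hausdorff dimension one.

Both proofs apply a stable manifold theorem to a map that is continuous near
the critical point. Under Armijo's rule, the discontinuities accumulate at
that point and the damping factor never settles down. A related difficulty led
Mu\c{s}at and Boumal \cite{MB} to modify the rule in order to prove that
gradient descent avoids saddles. There is also the question of which dimension
to use. A computation on a grid of pixels is closer to the capacity than to
the Hausdorff dimension,\footnote{Let $N_\eps(E)$ be the least number of discs
of radius $\eps$ that cover a bounded set $E$. The upper and lower capacities
are the upper and lower limits of $\log N_\eps(E)/\log(1/\eps)$ as $\eps\to0$.
Let $\mathcal H^1_\delta(E)$ be the infimum of the sum of the diameters in a
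countable cover of $E$ by sets of diameter at most $\delta$. The length of $E$
is the limit of $\mathcal H^1_\delta(E)$ as $\delta\to0$. A set of positive
length that is a countable union of sets of finite length has Hausdorff
dimension one \cite{Falconer}.} and a countable union of curves can have any
capacity between one and two.

In the following, we study both dimensions for the rule exactly as it appears
in \cite{EG}. For $z^3-1$, every nonzero starting point converges to a root,
and the number of discs of radius $\eps$ needed to cover the boundaries in a
disc about the origin is of order $1/\eps$ (Theorem~\ref{thm:cubic}). The
dimension is therefore 1 rather than 1.29. For every polynomial with at least
two distinct roots, and for the transcendental system of \cite{EG}, the
Hausdorff dimension is one and almost every starting point converges to a root
(Theorem~\ref{thm:general} and Corollary~\ref{cor:sine}). The Wada property
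fails in both examples of \cite{EG}. For polynomials with simple critical
points the capacity is one as well (Theorem~\ref{thm:simple}). Without that
assumption it can be arbitrarily close to two (Theorem~\ref{thm:fractal}).

\section{The Basins of the Cubic under Armijo's Rule}

We begin with some facts that hold for any entire function $f$ with at least
two distinct roots. A {\em saddle} is a point $\zeta$ with
$f'(\zeta)=0\ne f(\zeta)$. Its {\em order} $m\ge2$ is its multiplicity as a
zero of $f-f(\zeta)$. Put
\[
  A_t(z)=z-t\,\frac{f(z)}{f'(z)},
\]
and let $t(z)$ be the largest of the numbers $t=1,\frac12,\frac14,\dots$ that
passes the test
\begin{equation}\label{eq:test}
  |f(A_t(z))|\le(1-t/2)\,|f(z)| .
\end{equation}
The Newton-Armijo map is $A(z)=A_{t(z)}(z)$. Roots and saddles are left fixed,
and $t=1$ at a root. We write $z_i=A^i(z)$, $t_i=t(z_i)$, and
$A'(z)=A'_{t(z)}(z)$, and we define $(A^n)'$ by the chain rule.

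Let $J$ be the closed set of points that are not interior to the basin of any
root. It contains all the basin boundaries and all the starting points that
fail to converge to a root. Let $\Gamma_t$ be the set where $ff'\neq0$ and
equality holds in \Eqref{eq:test}. At a root of multiplicity $k$, the
holomorphic function $(f\circ A_t)/f$ has the value $(1-t/k)^k<1-t/2$. Hence
$\Gamma_t$ is a countable union of analytic arcs and points. Let $\Gamma$
consist of the saddles and of the points $z$ that lie on $\Gamma_t$ for some
$t\ge t(z)$. Outside $\Gamma$, the function $t(z)$ is locally constant.

By an algebraic curve we mean the zero set of a nonzero real polynomial in two
variables. If $f$ is a polynomial, then $\Gamma_t$ lies in an algebraic curve
of degree bounded independently of $t$. We will use the standard fact
\cite{Wongkew} that an algebraic curve $E$ and a disc $B$ of radius
$R\ge\rho$ satisfy
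\begin{equation}\label{eq:curve}
  N_\rho(E\cap B)\le CR/\rho ,
\end{equation}
where $C$ depends only on the degree. Throughout, $c$ and $C$ are positive
constants that may change from line to line, and $u\asymp v$ means
$cv\le u\le Cv$.

\begin{lemma}\label{lem:basic}
{\rm(a)} On a compact set without saddles, $t(z)\ge c$. Near a saddle $\zeta$
of order $m$, $t(z)\ge c|z-\zeta|^m$.

{\rm(b)} Each root is interior to its basin, and each bounded orbit converges
to a root or a saddle.

{\rm(c)} If $t$ is constant near $z$, then $z\in J$ if and only if
$A(z)\in J$.
\end{lemma}

\begin{proof}
Near a root of multiplicity $k$ we have $A=A_1$, which attracts with
multiplier $1-1/k$. Elsewhere, suppose that $f'/f$ changes by at most a
quarter of its initial modulus along the segment from $z$ to $A_t(z)$. Then
$\log|f(A_t(z))/f(z)|\le-3t/4\le\log(1-t/2)$, so $t$ passes the test. Near a
saddle this applies to all steps shorter than $c|z-\zeta|$, and (a) follows.

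If $|f(z_i)|\to0$ along a bounded orbit, then the orbit approaches a root and
converges to it. Suppose that $|f(z_i)|$ decreases to $h>0$ and that no $z_i$
is a saddle. Then $t_i\to0$, so the limit points are finitely many saddles
with $|f|=h$. Near one of them,
$t_i/2\le\log(|f(z_i)|/h)\le C|z_i-\zeta|^m$, and so
$|z_{i+1}-z_i|\le C|z_i-\zeta|$. The steps tend to zero, and there is only one
limit point. Finally, (c) holds because $A_t$ is continuous and open.
\end{proof}

We now turn to the first example of \cite{EG}.

\begin{theorem}\label{thm:cubic}
Let $f(z)=z^3-1$. The orbit of every $z\ne0$ converges to a root. The part of
$J$ in any annulus $0<r\le|z|\le R$ lies in an algebraic curve. For each $R>0$,
\[
  N_\eps(J\cap\{|z|\le R\})\asymp1/\eps\qquad(\eps\to0).
\]
\end{theorem}

The only saddle is the origin, and all the difficulty lies near it. Put
\[
  w=z^3,\qquad x=\frac{t(1-w)}{3w},\qquad Q(x)=1+x+\frac{x^2}3,\qquad
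  P(x)=\frac{(1+x)^3}{3x}=Q(x)+\frac1{3x}.
\]
A direct calculation gives
\begin{equation}\label{eq:cubic}
  A_t(z)=z(1+x),\qquad A_t'(z)=1-t-2x,\qquad A_t(z)^3=t(1-w)P(x),
\end{equation}
and $f(A_t(z))/f(z)=1-tQ(x)$. The test therefore implies $\Re Q(x)\ge1/2$, and
it is equivalent to
\begin{equation}\label{eq:Qtest}
  2\Re Q(x)-1\ge t\left(|Q(x)|^2-\tfrac14\right).
\end{equation}
With $v=1+x$ we have $Q=(1+v+v^2)/3$, which has modulus less than $1/2$ if
$|v|\le1/3$. Thus
\begin{equation}\label{eq:third}
  |A(z)|\ge|z|/3 .
\end{equation}

Let $x(z)$ be the value of $x$ for $t=t(z)$. If $z\to0$ and $x(z)$ has a
finite limit, then $t(z)\to0$, and by \Eqref{eq:Qtest} the limit lies in
\[
  \Omega=\{x:\ \Re Q(x)\ge\tfrac12\ge\Re Q(2^jx)\ \text{ for all }j\ge1\}.
\]
Write $x=a+ib$ and $s=|x|$. Taking $j\to\infty$ and $j=1$, we find that on
$\Omega$
\begin{equation}\label{eq:Omega}
  b^2\ge a^2,\qquad b^2\ge a^2+\tfrac32a+\tfrac38,\qquad
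  |1-2x|^2\ge8a^2+2a+\tfrac52>2 .
\end{equation}
We also record
\begin{equation}\label{eq:P}
  \Re P=1+a+\frac{a^2-b^2}3+\frac a{3s^2}\ge\frac12+\frac a{3s^2},\qquad
  \Im P=b\left(1+\frac{2a}3-\frac1{3s^2}\right).
\end{equation}

\begin{lemma}\label{lem:model}
{\rm(a)} $\Re P>0$ on $\Omega$.

{\rm(b)} Let $x_0,\dots,x_k\in\Omega$ satisfy $\Re x_i\ge0$ and
$|\Im P(x_i)|\ge\Re P(x_i)$. Then $|x_i|\ge1$. If also each ratio
$P(x_{i+1})/P(x_i)$ is real and at least $2$, then
$\sum_i|1-2x_i|^{-1}<0.994$.
\end{lemma}

\begin{proof}
(a) We have $a\ge-s/\sqrt2$. If $s\ge1/2$, then $\Re P\ge1/2-\sqrt2/3>0$. If
$s<1/2$, then $\Re Q(2x)=1+2a+\frac43(2a^2-s^2)$ is increasing in $a$ for
$a\ge-s/\sqrt2$. Hence $1/2\ge1-\sqrt2s$, or $s\ge1/\sqrt8$, and
\[
  \Re P\ge1-\frac1{\sqrt2}\left(s+\frac1{3s}\right)-\frac{s^2}3
  >1-\frac{11}{12}-\frac1{12}=0 .
\]

(b) Consider one of the points, with $b>0$ by symmetry. \Eqref{eq:Omega} gives
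$s^2\ge3/8$ and $s^2\ge3a$, so that
\begin{equation}\label{eq:ReP}
  \Im P>0,\qquad \tfrac12\le\Re P\le\tfrac78+\tfrac a2+\tfrac19<1+\tfrac a2 .
\end{equation}
If $b<1$, then $(a+b)/s^2\ge1/s\ge1-a$, and \Eqref{eq:P} gives
$\Re P-\Im P\ge1-b+(1-b^2)/3>0$. So $b\ge1$. We use
$|1-2x|^2\ge(1-2a)^2+4$ for $a\le1/3$ and \Eqref{eq:Omega} for $a\ge1/3$ to
get $|1-2x|^2\ge73/18$. Since $2\sqrt{18/73}<0.994$, this settles $k\le1$.

Now let $k\ge2$. \Eqref{eq:ReP} gives $\Re P(x_i)\ge2^{i-1}$ and
$\Re x_i\ge2^i-2$. By \Eqref{eq:Omega}, the terms with $i\ge2$ add up to at
most $(\frac12+\frac16+\frac1{12}+\cdots)/\sqrt8<0.3$. At $x_2$ we have
$a\ge2$, $b\ge2.7$, and $s^2\ge8$, so
$\Im P\ge2.7\cdot\frac98(1+a/2)\ge3\Re P$. All the $P(x_i)$ have the same
argument, so $|\Im P|\ge3\Re P$ at $x_0$ and $x_1$ too.

This forces $b>3/2$ at those two points. Indeed, $b\le3/2$ gives
$\Im P\le\frac32+a-1/(2s^2)$. If $a\ge1/3$, then
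$3\Re P\ge\frac34+3a+a^2>\frac32+a$. If $a\le1/3$, then $s^2<5/2$ and
$3\Re P-\Im P\ge(a+\frac12)/s^2-a>0$. Both cases are impossible. The first two
terms are therefore less than $1/3$ each, and the sum is less than $0.97$.
\end{proof}

The next lemma says that, near the origin, the preimages of a short curve
have a smaller total length than the curve itself.

\begin{lemma}\label{lem:transfer}
There are a punctured disc $D=\{0<|z|<r_0\}$ and numbers $p,\kappa\in(0,1)$
with the following properties.

{\rm(a)} For $z\in D$, $|f(A(z))|<1$ and $1\le|A'(z)|\asymp|x(z)|$.

{\rm(b)} For every $y$, the sum of $|A'(z)|^{-p}$ over the $z\in D$ with
$A(z)=y$ is at most $C$.

{\rm(c)} If $y$ and $A(y)$ lie in $D$, then the terms of this sum with
$|f(z)|<1$ add up to at most $\kappa$.
\end{lemma}

\begin{proof}
(a) The statements about $A'$ follow from Eqs.~(\ref{eq:cubic})
and~(\ref{eq:Omega}). Suppose that $|f(A(z))|\ge1$ along a sequence $z\to0$.
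Then $1\le(1-t/2)(1+|w|)$, so $t\le2|w|$ and $x(z)$ is bounded. By
\Eqref{eq:cubic}, a limit point has $\Re P\le0$, contrary to
Lemma~\ref{lem:model}(a).

(b) By (a) and \Eqref{eq:third}, $|P(x)|\asymp|x|^2$. Hence
$|A'(z)|\asymp(|y|^3/t(z))^{1/2}$ when $A(z)=y$. Each $t$ supplies at most
three preimages. Summing a geometric series, we get
\begin{equation}\label{eq:tail}
  \sum_{z\in D,\ A(z)=y,\ |A'(z)|\ge M}|A'(z)|^{-p}\le CM^{-p}
  \qquad(M\ge1,\ \tfrac12\le p\le1).
\end{equation}

(c) It is enough to obtain the bound $0.999$ for $p=1$ and small $r_0$.
H\"older's inequality and \Eqref{eq:tail} with $p=1/2$ then give the claim for
$p$ slightly less than one. Suppose that this bound fails for a sequence
$r_0\to0$ and corresponding points $y$.

We first show that $\cos(2\arg y^3)\le o(1)$. Otherwise $x=x(y)$ satisfies
$\Re x^2\ge c|x|^2$ along a subsequence. By \Eqref{eq:Omega}, $x\to\infty$.
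But $tQ(x)=1-f(A(y))/f(y)\to0$, so $t\to0$ and $tQ(2x)\to0$, while
$\Re Q(2x)\ge c|Q(2x)|\to\infty$. Then $2t$ passes the test (\ref{eq:Qtest}),
a contradiction.

Choose $M$ so that the sum in \Eqref{eq:tail} with $p=1$ is below $0.001$. The
number of remaining preimages is bounded. Along a subsequence it is constant,
and their values $x(z)$ converge to points $x_i\in\Omega$. Since $|f(z)|<1$
implies $\Re w>0$, we have $\Re x_i\ge0$. By \Eqref{eq:cubic} and the previous
paragraph, $|\Im P(x_i)|\ge\Re P(x_i)$, and hence $|x_i|\ge1$.

For a fixed $t$, the values of $x$ at the solutions of $A_t(z)=y$ are the
roots of $t(1+x)^3=y^3(3x+t)$. Their sum is $-3$ and their product tends to
$-1$. So two of them cannot both have limits with $\Re x\ge0$ and $|x|\ge1$.
Thus the remaining preimages eventually have distinct values of $t$, and by
\Eqref{eq:cubic} the ratios $P(x_i)/P(x_j)$, $i\ne j$, are powers of two other
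than one. Lemma~\ref{lem:model}(b) now bounds the whole sum by $0.995+o(1)$, a
contradiction.
\end{proof}

{\em Proof of Theorem~\ref{thm:cubic}.}
Consider an orbit starting in $r\le|z|\le R$, where we may take $r<r_0$.
Suppose that it enters $|z|<r$. By \Eqref{eq:third} and
Lemma~\ref{lem:transfer}(a), the iterate after its first entry has modulus at
least $r/9$ and residual less than one. By Lemma~\ref{lem:basic}(a), all later
residuals are at most $1-c$. So all these orbits stay a fixed distance from
the origin, their damping factors are bounded below, and they reach the
interior of a basin in a bounded number of steps. By Lemma~\ref{lem:basic}(c),
the part of $J$ in the annulus lies in finitely many preimages of curves
$\Gamma_t$ under nonconstant rational maps. This proves the first two claims.

By symmetry, each circle about the origin meets all three basins and hence
meets $J$. This gives the lower bound for $N_\eps$. For the upper bound, it
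now suffices to show that the points of $D$ within $\eps$ of $J$ have area
$O(\eps)$.

Let $J^*$ be the union of the circle $|z|=r_0$ and $J\cap\{r_0\le|z|\le2\}$.
Fix a small $\delta>0$. Let $G$ be the union of $D\cap\Gamma$, of
$D\cap A^{-1}(J^*)$, and of the circles $|z|=r_0(1-\delta)^j$, $j\ge0$. In an
annulus $r/2\le|z|\le r$ only $O(\log(1/r))$ values of $t$ occur, so there $G$
lies in that many algebraic curves of bounded degree. Summing \Eqref{eq:curve}
over these annuli gives
\begin{equation}\label{eq:G}
  \operatorname{area}\{y\in D:\dist(y,G)\le u\}\le C_\delta u\qquad(u>0).
\end{equation}

Let $E_k$ be the set of $z$ such that $z_0,\dots,z_k\in D$ and
\[
  \dist(z_k,G)\le\rho_k=\eps(1+C\delta)^k|(A^k)'(z)| .
\]
We claim that every $z\in D$ within $\eps$ of $J$ belongs to some $E_k$.
Suppose not, and let $z_{n+1}$ be the first iterate outside $D$. For $k\le n$,
the closed disc $B_k$ of radius $\rho_k$ about $z_k$ misses $G$. So it lies in
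$D$, its radius is at most $\delta|z_k|$, and $t$ is constant on it. By
\Eqref{eq:cubic} and Lemma~\ref{lem:transfer}(a),
$|A'|\le(1+C\delta)|A'(z_k)|$ on $B_k$. Hence $A(B_k)\subset B_{k+1}$ for
$k<n$, and each $B_k$ meets $J$. The connected set $A(B_n)$ misses the circle
$|z|=r_0$, so it lies in $r_0<|z|\le2$. It also meets $J$, which contradicts
$B_n\cap G=\emptyset$.

For $y\in D$, the sum of $|(A^k)'(z)|^{-p}$ over all orbits $z_0,\dots,z_k=y$
in $D$ is at most $C\kappa^k$. This follows from part (b) of
Lemma~\ref{lem:transfer} at the first and last steps and from parts (a) and
(c) at the others. The change of variables $y=A^k(z)$ now gives
\[
  \operatorname{area}E_k\le C\kappa^k(1+C\delta)^{2k}
  \iint_D\min\left(1,\frac{\eps}{\dist(y,G)}\right)^{2-p}.
\]
Since $2-p>1$, the integral is $O(\eps)$ by \Eqref{eq:G}. We choose $\delta$
with $\kappa(1+C\delta)^2<1$ and sum over $k$. \hfill$\Box$

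\section{Less Symmetric Equations}

For other equations, an orbit can converge to a saddle. The imaginary axis
consists of such orbits when $f(z)=z^2-1$. We now show that they are always
rare, whatever the order of the saddle.

\begin{theorem}\label{thm:general}
Let $f$ have at least two distinct roots, and let it be a polynomial or any
other entire function for which every orbit of $A$ is bounded.

{\rm(a)} The set $J$ is a countable union of sets of finite length. In
particular, almost every orbit converges to a root. The boundary of each basin
has Hausdorff dimension one.

{\rm(b)} If all saddles have odd order, then only countably many starting
points fail to converge to a root. Moreover, each point in a dense, relatively
open subset of $J$ has a neighborhood that meets the interiors of at most two
basins.
\end{theorem}

The algorithm commutes with affine changes of the variable. We can therefore
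place a given saddle of order $m$ at the origin and assume that
\[
  g(z)=\log\bigl(f(z)/f(0)\bigr)=z^m+O(z^{m+1}),\qquad A_t(z)=z-t/g'(z).
\]
Let $\sigma(z)$ be the distance from $z$ to the nearest of the $m$ rays on
which $z^m>0$. After a rotation by an $m$th root of unity, we can write
$z=re^{i\phi}$ with $|m\phi|\le\pi$. With $s=t/(mr^m)$,
\begin{equation}\label{eq:local}
\begin{split}
  A_t(z)&=z\bigl(1-se^{-im\phi}(1+O(r))\bigr),\\
  A_t'(z)&=1+(m-1)se^{-im\phi}(1+O(r)).
\end{split}
\end{equation}
For $s$ in a compact subset of $(0,\infty)$, we take logarithms in
\Eqref{eq:test} and divide by $r^m$. The test becomes
\begin{equation}\label{eq:psi}
  \psi(s)+O(r+|\phi|)\le0,\qquad \psi(s)=(1-s)^m-1+ms/2 .
\end{equation}
An orbit that converges to the saddle without landing on it must eventually
stay in the set $H=\{|z|<r_1:\ \Re g(z)>0\}$, where $r_1$ is small.

\begin{lemma}\label{lem:hill}
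Let $z\in H$ and $|f(A(z))|>|f(0)|$. Then the accepted step has
$c\le s\le2/m+O(r)$, and
\[
  |A(z)|\le(1-c)r,\qquad|A'(z)|\ge1,\qquad
  \sigma(A(z))\ge(1+c)\sigma(z)-Cr^2 .
\]
In particular, $A(z)\in H$. If $m\ge3$, then $z$ and $A(z)$ have the same
nearest ray.
\end{lemma}

\begin{proof}
The test gives $t/2\le\Re g(z)$. Together with Lemma~\ref{lem:basic}(a), this
yields
\[
  c\le s\le(2/m)\cos m\phi+O(r).
\]
So $|m\phi|<\pi/2-c$ and $|1-se^{-im\phi}|^2\le1-s^2+O(r)$. The bounds on $A$
and $A'$ follow from \Eqref{eq:local}. That equation also gives
\[
  \Im A(z)=r\sin\phi+sr\sin(m-1)\phi+O(r^2),
\]
where $\sin(m-1)\phi$ has the sign of $\sin\phi$ and at least its modulus.
This proves the bound on $\sigma$ for $m=2$, and for $m\ge3$ provided the
nearest ray does not change. For $m\ge3$,
\[
  |m\arg A(z)|\le|m\phi|+\frac{ms|\sin m\phi|}{1-s}+O(r)
  \le\frac\pi2+3+O(r)<\frac{3\pi}2-\frac1{10}.
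\]
Since $A(z)\in H$, we must have $|m\arg A(z)|\le\pi/2+O(r)$, as required.
\end{proof}

The proof of the next lemma weighs the cutting of an interval by a
discontinuity against the expansion of the two pieces. This idea comes from
the theory of piecewise expanding maps \cite{LY} and from the growth lemmas
for billiards \cite{CM}.

\begin{lemma}\label{lem:stable}
Let $S$ be the set of points whose orbits never leave $H$. If $m$ is odd, $S$
is empty. If $m$ is even, the part of $S$ near the origin has finite length.
\end{lemma}

\begin{proof}
For $z\in S$, Lemma~\ref{lem:hill} gives
$\sigma(z)\le C\sum_i(1+c)^{-i}|z_i|^2\le Cr^2$, so $\phi=O(r)$. If $m$ is
odd, then $\psi\le-3^m-1+4m<0$ on $[4,8]$. By \Eqref{eq:psi}, the accepted
step has $s\ge4$, which contradicts Lemma~\ref{lem:hill}.

Let $m$ be even. Then $\psi$ is strictly convex, with $\psi(0)=0$ and
$\psi'(0)<0$, so it has one positive zero $s_*$, which is simple. Since
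$\psi(3/(2m))\le e^{-3/2}-1/4<0\le\psi(2/m)$, we have $3/2<ms_*\le2$. On $S$,
the factor $t(z)$ passes the test and $2t(z)$ fails, so
\begin{equation}\label{eq:srange}
  s_*/2-O(r)\le s\le s_*+O(r).
\end{equation}

It suffices to treat the points of $S$ whose nearest ray is real. They form a
forward invariant set. For an interval $I\subset[-r_2,r_2]$, with $r_2$ small,
let $S(I)$ consist of those with $\Re z\in I$. We prove by induction on $n$
that, for all such $I$,
\begin{equation}\label{eq:Phi}
  \mathcal H^1_{\delta_n}(S(I))\le\Phi(I)
  =\int_I\bigl(1+|u|^{1/4}\bigr)\,du+\sup_{u\in I}|u|^{5/3},
  \qquad\delta_n=(4/5)^n .
\end{equation}
For $n=0$, the bound $\sigma\le Cr^2$ shows that $S(I)$ has diameter at most
$\Phi(I)$.

Assume \Eqref{eq:Phi} for $n$. We first take an interval $I$ with right
endpoint $b>0$ and length $|I|\le b^{4/3}$. For fixed $t$, the value of $s$
varies by a factor $1+O(b^{1/3})$ on $S(I)$. By \Eqref{eq:srange}, $S(I)$
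splits into at most two sets $Y_i$ on which $t(z)$ is constant. On $Y_i$ we
have $s=s_i+O(b^{1/3})$ for some $s_i\in[s_*/2,s_*]$. If there are two sets,
with factors $t$ and $t/2$, we can take $s_1=s_*$ and $s_2=s_*/2$. Their real
parts then lie on opposite sides of $(t/(ms_*))^{1/m}$, up to an error
$O(b^2)$. In either case the diameters $d_i$ of the sets $Y_i$ satisfy
$\sum d_i\le|I|+O(b^2)$.

Put $\lambda_i=1+(m-1)s_i>11/8$. By \Eqref{eq:local}, $A$ multiplies distances
in $Y_i$ by $\lambda_i(1+O(b^{1/3}))\ge5/4$, and
$|A|\le(1-s_i+O(b^{1/3}))b$ on $Y_i$. We apply the induction hypothesis to the
smallest interval containing $\Re A(Y_i)$ and pull back the cover. The result
is
\[
  \mathcal H^1_{\delta_{n+1}}(Y_i)\le
  \bigl(1+(1-c)b^{1/4}+O(b^{1/3})\bigr)d_i
  +\left(\frac{1-s_i}{\lambda_i}+O(b^{1/3})\right)b^{5/3}.
\]
The essential point is that
\begin{equation}\label{eq:onestep}
  \sum_i\frac{1-s_i}{\lambda_i}\le\sum_i\frac1{1+ms_i}
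  \le\frac47+\frac25=\frac{34}{35}<1 .
\end{equation}
Hence there is a constant $\mu<1$ such that, for small $r_2$,
\begin{equation}\label{eq:short}
  \mathcal H^1_{\delta_{n+1}}(S(I))\le(1+\mu b^{1/4})|I|+\mu b^{5/3}.
\end{equation}
The right side is at most $\Phi(I)$. If $|I|=b^{4/3}$, it is even at most
$\int_I(1+u^{1/4})\,du$. Negative intervals are treated in the same way.

Now divide an arbitrary interval, working toward the origin, into pieces of
the form $\pm[b-b^{4/3},b]$. If the interval reaches the origin, there are
infinitely many pieces and only the origin is left over. Otherwise at most one
shorter piece is left over. Summing \Eqref{eq:short} over the pieces gives
\Eqref{eq:Phi} for $n+1$. The lemma follows as $n\to\infty$.
\end{proof}

{\em Proof of Theorem~\ref{thm:general}.}
By Lemma~\ref{lem:basic}, the orbit of a point of $J$ either meets $\Gamma$ or
converges to a saddle inside its set $S$. As in \cite{MB}, we pull these sets
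back by all finite compositions of the branches $A_t$. There are countably
many compositions, and each is locally bi-Lipschitz outside a countable set.
So Lemma~\ref{lem:stable} shows that $J$ is a countable union of sets of
finite length. The boundary of a basin meets every segment from a small disc
about its root to a small disc about another root. One of its projections
therefore contains an interval, and its length is positive. This proves (a).

If all orders are odd, an orbit can fail to converge to a root only by landing
on a saddle, and there are countably many such orbits. The closed set $J$ is
then covered by countably many points and compact analytic arcs. By Baire's
theorem, $J$ is locally contained in just one of them near each point of a
dense, relatively open subset. An arc divides a small neighborhood into at
most two parts, which proves (b). \hfill$\Box$

\smallskip
Part (b) shows that the interiors of the basins of $z^3-1$ do not have the
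Wada property. It also answers the same question for the second example of
\cite{EG}.

\begin{corollary}\label{cor:sine}
Apply Armijo's rule, with the Euclidean norm of the residual, to the system
\[
  x-\sin x\cosh y=0,\qquad y-\cos x\sinh y=0 .
\]
All but countably many starting points converge to a solution. Each basin
boundary has Hausdorff dimension one, and the interiors of the basins do not
have the Wada property.
\end{corollary}

\begin{proof}
With $z=x+iy$ the system is $f(z)=z-\sin z=0$, and the real and complex Newton
steps agree. The saddles are the points $2\pi k$, $k\ne0$, and all have order
three. It remains to check that orbits are bounded. Fix $M$, and let
$|f(z)|\le M$ and $|z|\ge R$, where $R$ is large. Then $|f'(z)|\asymp|z|$, and
$|f''|\le C|z|$ within unit distance of $z$. The full Newton step has length
at most $|f(z)|$ and leaves a residual of at most $C|f(z)|^2/|z|\le|f(z)|/2$,
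so it is accepted. Consecutive steps taken from $|z|\ge R$ thus have total
length at most $2M$. An orbit with $|f(z_0)|\le M$ that ever leaves the disc
$|z|\le R+2M$ therefore converges.
\end{proof}

\section{The Capacity for a Typical Polynomial}

Theorem~\ref{thm:general} does not limit how fast the countably many pieces of
$J$ accumulate. For an open set of polynomials of full measure in each degree,
the next theorem does.

\begin{theorem}\label{thm:simple}
Let $f$ be a polynomial with at least two distinct roots, all of whose saddles
have order two. Then $J\cap\{|z|\le R\}$ has capacity one for every
sufficiently large $R$.
\end{theorem}

The lower bound follows from Theorem~\ref{thm:general}. For the upper bound,
we work in a compact invariant set $\{|f|\le M\}$, and all sets and preimages
are restricted to it. We need a covering estimate that survives taking
preimages. Put $\ell=\log(1/\eps)$ and
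\[
  \Theta_\eps(E)=1+\sup\frac\rho R\,N_\rho(E\cap B),
\]
where the supremum is over all $R\ge\rho\ge\eps$ and all discs $B$ of radius
$R$. We call $E$ {\em thin} if $\Theta_\eps(E)=\eps^{-o(1)}$ as $\eps\to0$. A
thin set has upper capacity at most one, and a finite union of thin sets is
thin.

\begin{lemma}\label{lem:pull}
For small $\eps$ we have $\Theta_\eps(\Gamma)\le C\ell$ and, with $C$
independent of $E$,
\begin{align}
  \Theta_\eps(A^{-1}E)&\le C\ell\,\Theta_{\eps^C}(E),\nonumber\\
  \Theta_\eps(\{|A'|\ge1\}\cap A^{-1}E)&\le C\ell\,\Theta_\eps(E).
  \label{eq:expand}
\end{align}
In particular, $\Gamma$ is thin and preimages of thin sets are thin.
\end{lemma}

\begin{proof}
The points within $\eps$ of a saddle need a bounded number of discs. Elsewhere
only $O(\ell)$ values of $t$ occur, and \Eqref{eq:curve} gives the first
claim.

Fix $t$, and let $d$ be the degree of $f$. The function
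$A_t'=1-t+tff''/f'^2$ is $1-t/d$ times a quotient of monic polynomials of
degree $2d-2$. Let $Z$ be the set of their zeros. Then
\[
  |A_t''/A_t'|\le4d/\dist(z,Z),\qquad|A_t'|\ge c\dist(z,Z)^{2d-2}.
\]
Given $B$ and $\rho$, the points within $C\rho$ of $Z$ need a bounded number
of discs of radius $\rho$. Cover the rest of $B$ by discs $B_i$ with centers
$\zeta_i$ and radii $R_i$ such that
$\rho\le R_i\le\dist(\zeta_i,Z)/(100d)$. A bounded number of discs of each
radius $2^{-j}R$ is enough, so $\sum R_i\le CR$. On $B_i$, the map $A_t$
multiplies distances by $\lambda_i=|A_t'(\zeta_i)|$, up to a factor of two.
Hence
\[
  N_\rho(B_i\cap A_t^{-1}E)\le C\,\Theta_{\lambda_i\eps}(E)\,R_i/\rho .
\]
We always have $\lambda_i\ge c\eps^{2d}$. If $|A_t'|\ge1$ somewhere on $B_i$,
then $\lambda_i\ge1/2$, and $\Theta_{\eps/2}\le C\Theta_\eps$. It remains to
sum over $i$ and $t$.
\end{proof}

{\em Proof of Theorem~\ref{thm:simple}.}
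Let $J_h=J\cap\{|f|\le h\}$. This set is empty for small $h$. Suppose that the
levels at which it is thin have a finite supremum $h$. Take $M=h+1$, and let
$\Sigma$ be the set of saddles with $|f|=h$. We show that $J_h$ is thin and
that $J\cap H$ is thin for each saddle in $\Sigma$. By
Lemma~\ref{lem:basic}, all other points of $J$ with $|f|$ slightly above $h$
lie in $\Gamma\cup A^{-1}J_h$. So $J$ is thin up to a level above $h$, which
is a contradiction.

{\em Below the saddles.} Normalize a saddle in $\Sigma$ as before, and let
$r=|z|>0$ be small with $\Re g(z)\le0$. The step $v=-t/g'(z)$ satisfies
$|v|\asymp t/r$ and $\Re v^2\le Cr|v|^2$. Therefore
\[
  \Re g(z+v)-\Re g(z)\le-t+C(r+|v|)|v|^2\le-3t/4
  \qquad\text{if }|v|\le c\sqrt r .
\]
It follows that $t(z)\ge cr^{3/2}$, and then $|A'(z)|\ge1$ by
\Eqref{eq:local}. The depth $\Delta=\log(h/|f|)$ satisfies
\begin{equation}\label{eq:depth}
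  \Delta(A(z))\ge t(z)/2\ge cr^{3/2}\ge c\,\Delta(z)^{3/4}.
\end{equation}
Choose $h'<h$ close to $h$, and let
$E_0=\Gamma\cup J_{h'}\cup A^{-1}J_{h'}$, which is thin. By
Lemma~\ref{lem:basic}(a), the points of $J_h\setminus E_0$ are close enough to
$\Sigma$ for \Eqref{eq:depth} to hold, and their depth is so small that
$c\Delta^{3/4}\ge\Delta^{7/8}$. A point of $J_h$ at distance at least $\eps$
from $\Sigma$ therefore reaches $E_0$ in $O(\log\ell)$ steps, each with
$|A'|\ge1$. By \Eqref{eq:expand},
$\Theta_\eps(J_h)\le(C\ell)^{C\log\ell}\,\Theta_\eps(E_0)$, so $J_h$ is thin.

{\em Reduction to a narrow sector.} The set $E_1=\Gamma\cup A^{-1}J_h$ is
thin. Lemma~\ref{lem:hill} applies to each point of $(J\cap H)\setminus E_1$,
and the image of such a point is again in $J\cap H$. In terms of
$\theta(z)=|\Im z|/|z|$, the lemma gives
\begin{equation}\label{eq:theta}
  |A(z)|\le(1-c)|z|,\qquad\theta(A(z))\ge(1+c)\theta(z)-C|z| .
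\end{equation}
Fix a small $\eta>0$, on which the constants $c$ and $C$ below do not depend.
Let
\[
  U=\{z\in H:\ |z|<\eta^3,\ \theta(z)<\eta^2\}.
\]
By \Eqref{eq:theta}, there is an $n_0(\eta)$ such that the points of
$(J\cap H)\setminus U$ with $|z|<\eta^3$ lie in the thin set
$E_2=\bigcup_{k\le n_0}A^{-k}E_1$. Also, every point of $J\cap H$ reaches
$E_2\cup(J\cap U)$ within $n_0$ steps, each with $|A'|\ge1$. By
\Eqref{eq:expand}, it is enough to prove that
$\Theta_\eps(J\cap U)\le\eps^{-\gamma-o(1)}$, where $\gamma\to0$ as
$\eta\to0$.

{\em Sorting the orbits.} Follow $z\in J\cap U$ until the first time $n$ at
which $z_n$ lies in $E_3=E_2\cup\{|z|<\eps\}$. Then $n\le C\ell$, and
$z_i\in U$ for $i<n$. Put $s_i=t_i/(2|z_i|^2)$. Here $\psi(s)=s^2-s$, so
Eqs.~(\ref{eq:local}), (\ref{eq:psi}), and~(\ref{eq:theta}) give
\begin{gather}
  \tfrac12-O(\eta^2)\le s_i\le1+O(\eta^2),\qquad
  z_{i+1}/z_i=1-s_i+O(\eta^2)\qquad(i<n),\label{eq:ridge}\\
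  \sum_{i<n}\bigl(\theta(z_i)+|z_i|\bigr)\le C\eta^2 .\label{eq:angles}
\end{gather}
In particular, $t_0>t_1>\dots>t_{n-1}\ge c\eps^2$. Call a time $i<n$
{\em exceptional} if $|z_{i+1}|\le\eta|z_i|$. There are at most
$k=1+\ell/\log(1/\eta)$ such times. At any other time, $s_i\le1-\eta/2$ and
the step preserves the sign of the real part.

Put two points in the same {\em class} if they have the same $n$, the same
exceptional times, the same factors $t_i$ at those times, and the same signs
of $\Re z_i$ for $i<n$. The number of classes is at most
\[
  C\ell\,2^{k+1}\Bigl(\sum_{j\le k}\tbinom{\lceil C\ell\rceil}{j}\Bigr)^2
  \le\eps^{-\gamma-o(1)},\qquad
  \gamma=C\,\frac{\log\log(1/\eta)}{\log(1/\eta)} .
\]
Divide each class into {\em cylinders}, on which all of $t_0,\dots,t_{n-1}$
are constant.

{\em Covering one class.} Let $z\ne\tilde z$ be in one class, with
$t_i=\tilde t_i$ for $i<j$, where $j\le n$. Since $1/g'(z)-1/(2z)$ is
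holomorphic at the origin,
\[
  \frac{z_{i+1}-\tilde z_{i+1}}{z_i-\tilde z_i}
  =1+\frac{t_i}{2z_i\tilde z_i}+O(t_i)\qquad(i<j).
\]
This quotient has modulus between $1.4$ and $2.1$, and its argument is
$O(\theta(z_i)+\theta(\tilde z_i)+|z_i|)$. Its ratio to $A'(z_i)$ is
$1+O(|1-\tilde z_i/z_i|+|z_i|)$. The numbers $|1-\tilde z_i/z_i|$, $i<j$, are
bounded and grow geometrically, so their sum is bounded. With
\Eqref{eq:angles}, we obtain
\begin{equation}\label{eq:distortion}
  \left|\frac{z_j-\tilde z_j}{z-\tilde z}\right|\asymp|(A^j)'(z)|\ge1,\qquad
  \arg\frac{z_j-\tilde z_j}{z-\tilde z}=O(\eta^2).
\end{equation}

Suppose that the two points lie in different cylinders $Y$ and $\tilde Y$, and
let $j$ be the first time at which their factors differ, say
$t_j\ge2\tilde t_j$. This time is not exceptional, so \Eqref{eq:ridge} gives
$|\tilde z_j|^2\le(1-\eta/3)|z_j|^2$. Thus $|z_j-\tilde z_j|\ge c\eta|z_j|$,
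while $|\Im(z_j-\tilde z_j)|\le2\eta^2|z_j|$. All points of $A^j(Y)$ have
modulus $\asymp\sqrt{t_j}$, so \Eqref{eq:distortion} bounds the diameter of
$Y$ by $C|z_j|/|(A^j)'(z)|$, and similarly for $\tilde Y$. Applying
\Eqref{eq:distortion} to $z$ and $\tilde z$ now gives
\begin{equation}\label{eq:separate}
  |\Re(z-\tilde z)|\ge\max\bigl(|\Im(z-\tilde z)|,\
  c\eta\operatorname{diam}Y,\ c\eta\operatorname{diam}\tilde Y\bigr).
\end{equation}

Let $B$ be a disc of radius $R\ge\rho\ge\eps$. Choose one point in each
nonempty set $Y\cap B$, and let $R_Y$ be the diameter of that set. By
\Eqref{eq:separate}, the chosen points lie on the graph of a function with
Lipschitz constant one, and $\sum R_Y\le CR/\eta$. The sets with $R_Y<\rho$
are therefore covered by $CR/\rho$ discs of radius $\rho$ in all. Each of the
others is mapped into $E_3$ by $A^n$, and by \Eqref{eq:distortion} it needs at
most $C\Theta_\eps(E_3)R_Y/\rho$ discs. So each class has
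$\Theta_\eps\le C\Theta_\eps(E_2)/\eta=\eps^{-o(1)}$. Summing over the classes
completes the proof. \hfill$\Box$

\section{Examples with Fractal Boundaries}

It is natural to guess from the last three sections that damping always
removes the fractal structure. The guess is wrong, because the inequality of
Lemma~\ref{lem:transfer}(c) can be reversed at a saddle of high order.

\begin{theorem}\label{thm:fractal}
{\rm(a)} For $f(z)=z^m-1$ with $m$ sufficiently large, the part of $J$ in any
disc about the origin has lower capacity at least $1+1/(4\log m)$.

{\rm(b)} For every $\beta<2$ there is a polynomial for which a bounded part of
$J$ has lower capacity greater than $\beta$.
\end{theorem}

By Theorem~\ref{thm:general}, $J$ has no interior, so for these polynomials it
is exactly the union of the finitely many basin boundaries. Its Hausdorff
dimension is one. A similar gap between the two dimensions is known for
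inhomogeneous self-similar sets \cite{Fraser}.

We treat both parts together. Let $f(z)=F(z^m)$, where
\begin{equation}\label{eq:F}
  F(w)=-\prod_i(1-w/a_i),\qquad|\arg a_i|\le0.01,
\end{equation}
is a nonconstant real polynomial. After rescaling by a positive factor,
$F(w)=-1+w+O(w^2)$. If $\cos\arg w\le-0.02$, then every factor has modulus at
least one, and so $|F(w)|\ge1$. On the other hand, $|f|<1$ on
\[
  V=\{0<|z|<r:\ |\arg z^m|<0.1\}
\]
when $r$ is small. The set $V$ consists of $m$ sectors.

\begin{lemma}\label{lem:children}
There are absolute constants $c_0>0$ and $m_0$ such that the following holds
for $m\ge m_0$ and all sufficiently small $r$. Each $y\in V$ has a finite set
of preimages $z\in V$ under $A$, called its children, with these properties.

{\rm(a)} There are at least $c_0m^2$ children, and $\sum|A'(z)|^{-1}\ge2$.

{\rm(b)} Each child lies in a different sector from $y$ and satisfies
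$2\le|y/z|\le m/40$ and $\frac12m|y/z|\le|A'(z)|\le\frac32m|y/z|$.

{\rm(c)} On the disc of radius $m^{-3}|z|$ about a child $z$, the damping
factor is constant and $|A'/A'(z)-1|\le0.1$.
\end{lemma}

\begin{proof}
Let $K$ be the rectangle $50\le\Re\xi\le L$, $3.5\le\Im\xi\le4.5$. Fix $L$ so
large that
\begin{equation}\label{eq:integral}
  \frac1{2\pi\log2}\iint_K|\xi|^{-1}>3 .
\end{equation}
The estimates below are for $m\to\infty$, with $r$ small in terms of $m$ and
$F$. They are uniform in $y$.

Put $w=z^m$ and $u(w)=-F(w)/F'(w)=1+O(w)$. Then $A_t(z)=z(1+x)$, where
$x=tu(w)/(mw)$, and $A_t'(z)=1-(m-1)x+O(m|xw|)$. For $\xi$ near $K$, put
$x=m/\xi$ and $z=y/(1+x)$. Then $A_t(z)=y$ for the complex number
\[
  t=\tau(\xi)=\frac{mxw}{u(w)}
  =\frac{m\,y^m(\xi/m)^{m-1}}{(1+\xi/m)^m\,u(w)} .
\]
We need $\tau$ to be a power of two, that is,
$\log\tau\in(\log2)\mathbb Z+2\pi i\mathbb Z$. On a fixed neighborhood of $K$,
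$\log\tau=\text{const}+(m-1)\log\xi+O(1)$. By Rouch\'e's theorem, each solution
in $K$ of the equation without the $O(1)$ term is within $O(1/m)$ of a true
solution for the same lattice point. We thus obtain distinct solutions in $K$
with asymptotic density $m^2/(2\pi|\xi|^2\log2)$. The corresponding points $z$
are the children. They satisfy
\[
  y/z=(1+o(1))\,m/\xi,\qquad|A_t'(z)|=(1+o(1))\,m^2/|\xi|,\qquad
  \arg w=\arg\xi+o(1).
\]
Since $3/L\le\arg\xi\le0.09$, they lie in $V$. Parts (a) and (b) follow from
these estimates and \Eqref{eq:integral}, once we know that Armijo's rule
selects $t=\tau(\xi)$.

Both $t$ and $|w|$ are $o(|y|^m)$. Hence $t<1$ and
$f(y)/f(z)=1-(1+o(1))y^m$, so $t$ passes the test. For $j\ge1$,
\[
  A_{2^jt}(z)^m=2^{jm}y^m\left(\frac{1+2^{-j}\xi/m}{1+\xi/m}\right)^m .
\]
The argument of this number is $\arg y^m-(1-2^{-j})\Im\xi+o(1)$, uniformly in
$j$. It is within $o(1)$ of the interval $[-4.6,-1.65]$, on which the cosine
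is less than $-0.07$. So $|f(A_{2^jt}(z))|\ge1>|f(z)|$, and every larger
factor fails the test.

Finally, keep $t$ fixed and change $z$ by a relative amount of at most
$m^{-3}$. Then $\xi$, $A_t(z)^m$, and $A_t'(z)$ change by relative amounts
$O(1/m)$. The estimates above persist, which proves (c).
\end{proof}

{\em Proof of Theorem~\ref{thm:fractal}.}
There is a point $y_0\in J\cap V$. Otherwise each sector of $V$ would lie in
one basin. Since $A$ commutes with rotation by $2\pi/m$, different sectors
would lie in different basins, contrary to Lemma~\ref{lem:children}(b).

Consider the tree of descendants of $y_0$. All its nodes are in $J$ by
Lemma~\ref{lem:basic}(c). For a node $z$ of depth $n$, put
$\lambda(z)=1.1^n|(A^n)'(z)|$, and let $B(z)$ be the disc of radius
$m^{-3}|y_0|/\lambda(z)$ about $z$. Lemma~\ref{lem:children}(b) gives
\begin{equation}\label{eq:lambda}
  |y_0/z|\le\lambda(z)\le(2m)^n|y_0/z|,\qquad2^n\le|y_0/z|\le m^n .
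\end{equation}
By Lemma~\ref{lem:children}(c), $A$ maps the disc of each child injectively
into the disc of its parent. So $A^n$ maps $B(z)$ injectively into $B(y_0)$,
which contains no node other than $y_0$. It follows that $B(z)$ contains no
other node of depth $n$ or more.

(a) We use the usual stopping argument for self-similar sets
\cite{Falconer}. Let $\alpha=1+1/(4\log m)$. Since $1.1|A'|\le m^2$ at each
child, the sum of $(1.1|A'|)^{-\alpha}$ over the children of any node is at
least $(2/1.1)e^{-1/2}>1$. Given a large $\Lambda$, stop each branch at its
first node with $\lambda\ge\Lambda$. The stopped nodes satisfy
$\sum\lambda^{-\alpha}\ge1$, so there are at least $\Lambda^\alpha$ of them.
They have $\lambda\le m^2\Lambda$, so they are at least $m^{-5}|y_0|/\Lambda$
apart. Hence $N_\eps(J\cap V)\ge c\eps^{-\alpha}$. The choice $F(w)=w-1$
gives (a).

(b) We choose $F$ so that a full Newton step maps some point $z_*$ onto the
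saddle with multiplicity at least a given $k$. For $w_*\ge2$, let $T(\omega)$
be the Taylor polynomial of degree $k$ at $\omega=0$ of
\[
  \frac{(1+\omega)^{1/m}}{1+\omega-1/w_*} .
\]
Its coefficients are bounded independently of $w_*$. By Rouch\'e's theorem, we
can fix $M>0$, also independently of $w_*$, so that all zeros of
$G(\omega)=T(\omega)+M\omega^{k+1}$ lie in $|\omega|<0.005$. Then
\[
  F(w)=(w-1)\,G(w/w_*-1)/G(-1)
\]
has the form (\ref{eq:F}). With $z_*=w_*^{1/m}$, we have
\[
  f(z)=\frac{w_*}{G(-1)}\,\frac z{z_*}+O\bigl((z-z_*)^{k+1}\bigr),\qquad
  A_1(z)=O\bigl((z-z_*)^k\bigr).
\]
Take $w_*$ so large that $|f(z_*)|>2=2|f(0)|$. Then $A=A_1$ near $z_*$, and
there $A=\chi^q$ for some $q\ge k$ and some conformal map $\chi$ with
$\chi(z_*)=0$. These properties are unchanged by the rescaling of $F$.

There are at least $(c_0m^2)^n$ nodes of depth $n$. By \Eqref{eq:lambda},
their moduli lie between $m^{-n}|y_0|$ and $2^{-n}|y_0|$, and any two of them
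satisfy $|\tilde z/z-1|\ge m^{-3}(2m)^{-n}$. For large $n$, choose one
preimage of each near $z_*$. These preimages lie in $J$. Taking $q$th roots
shows that they are at least $c\,m^{-n/k}(2m)^{-n}$ apart, with $c$
independent of $n$. The lower capacity of $J$ near $z_*$ is therefore at least
\[
  \frac{\log(c_0m^2)}{\log(2m)+k^{-1}\log m},
\]
which tends to two as $m$ and $k$ tend to infinity. \hfill$\Box$

\section{Conclusions}

Whether Armijo's rule removes the fractal structure of Newton's method depends
on the dimension that is used and on the critical points of the equation. In
the sense of Hausdorff dimension, it does so for every polynomial with at
least two distinct roots, and the damped method converges from almost every
starting point. In the sense of capacity, it does so for typical polynomials
and for $z^3-1$. The estimate 1.29 of \cite{EG} therefore cannot persist as
the grid is refined. Saddles of high order, however, can produce boundaries
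whose capacity is nearly two.

Several questions remain. We have not found the exact capacity for $z^m-1$
with large $m$, or the smallest $m$ for which it exceeds one. Our results
assume exact arithmetic and a holomorphic equation. They also use the
particular constants in \Eqref{eq:test}, most visibly in Lemma~\ref{lem:model}
and \Eqref{eq:onestep}. It would be interesting to know which of them survive
under the much weaker decrease conditions that are common in software.

\end{document}
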